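\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\fano}{\mathcal F}
\newcommand{\nonfano}{\mathcal N}
\newcommand{\xor}{\textsc{xor}}

\title{Sums, parities and the power of non-linear network coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blasiak, Kleinberg and Lubetzky proved that non-linear network codes can
outperform vector-linear codes over every field by a factor polynomial in the
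number $n$ of messages. We give a self-contained proof of about one page. The
messages sit on a three-dimensional grid, and the non-linear code sends the
\xor{} and the integer sum of each axis-parallel plane. Any linear code,
applied to each of these planes separately, reveals all the messages, and so it
must be long. The resulting gap is at least $n^{1/3}/18$. Grids of higher
dimension give a gap of $n^{1-o(1)}$, which answers a question of the same
authors. Independently, we give a short proof of the separation for their
original instances.
\end{abstract}

\section{Introduction}

In \emph{Network Coding}, a model due to Ahlswede \emph{et al}~\cite{ACLY}, the
nodes of a network may compute arbitrary functions of the data they receive,
and the aim is to deliver messages from sources to sinks at the highest
possible rate. Most known codes are linear, so it is natural to ask how much is
lost by insisting on linearity.\footnote{Throughout, \emph{linear} means
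vector-linear: the code may choose any finite field, and messages are vectors
of any length over that field. Codes with messages of length one are called
\emph{scalar}.} Dougherty, Freiling and Zeger~\cite{DFZ} found a network in
which the loss is a factor of $\frac{11}{10}$. Blasiak, Kleinberg and
Lubetzky~\cite{BKL} raised this to $n^{\varepsilon}$ for networks with $n$
messages and some small $\varepsilon>0$, and left open whether it can reach
$n^{1-\varepsilon}$.

Their networks come from \emph{index coding}~\cite{BK,BBJK}, where a single
broadcast must serve many receivers, each of whom wants one message and already
holds some of the others. Their proof derives two dimension inequalities from
the Fano and non-Fano matroids, extends each to a family of constraints for a
linear program, and combines dual solutions to amplify a constant gap under
lexicographic products. Pe\~na and Sarria~\cite{PS} later corrected one of the
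two inequalities and carried the method over to other characteristics.

A second line of work starts from the Ramsey graphs of Nagy~\cite{Nagy}, Frankl
and Wilson~\cite{FW} and Alon~\cite{Alon}. Such a graph has a low-rank matrix
representation in one characteristic, while its complement has one in another.
Lubetzky and Stav~\cite{LS} placed the graph beside its complement and obtained
a gap of $n^{1/2-\varepsilon}$ against scalar codes over all fields. They also
showed that, over a given field, the scalar rates of an $n$-vertex graph and of
its complement have product at least $n$. Tensor product arguments of Bukh and
Cox~\cite{BC} and of Bhavana and Krishnan~\cite{BhK} extend this \emph{product
inequality} to vector-linear codes. (The former work with a block-matrix
parameter, identified with the linear rate by Blasiak~\cite{Bla}, and deduce
that it depends heavily on the characteristic for these graphs.) Put together,
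these results already give a gap of $n^{1/2-\varepsilon}$ against all linear
codes. This is the shortest route to a polynomial gap that we can assemble from
the literature, although we have not seen it stated.

\subsection{Contributions}

Our main contribution is a direct proof of the polynomial separation
\cite[Theorem~1.2]{BKL}, in the following explicit form.

\begin{theorem}\label{thm:main}
For every $m\geq 2$ there is an explicit network coding instance, arising from
an index coding instance with $n=m^3$ messages, whose non-linear rate is at
least $n^{1/3}/18$ times its linear rate.
\end{theorem}

The proof owes its outline to the second line of work. The instance is a grid
analogue of Nagy's graph, paired with its complement as in~\cite{Alon,LS}, and
the lower bound is in effect a special case of the product inequality. The
simplification is that no matrix representations, rank estimates, graph
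products or tensor products are needed. One family of $r$ sets of messages
gives both bounds directly. Sending two sums for each set is a valid broadcast,
of length about $2r$ messages. Applying a linear code to each set separately is
an injective map, so that code has length at least $n/r$ messages.

Changing the family of sets improves the exponent to its limit.

\begin{theorem}\label{thm:optimal}
There is an explicit infinite family of network coding instances, arising from
index coding instances with $n$ messages, whose non-linear rate is at least
$\frac n2\exp(-4\sqrt{\ln n\,\ln\ln n})=n^{1-o(1)}$ times the linear rate.
\end{theorem}

The gap in an index coding instance is at most $n$, so the exponent is optimal
for such instances. To our knowledge Theorem~\ref{thm:optimal} is new. The
closest earlier result is \cite[Proposition~1.3]{LS}, which gives a gap of
$n^{1-\varepsilon}$ against scalar codes over a prescribed finite list of
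fields. The extra ingredient here is one integer-valued polynomial that handles
all odd characteristics at once.

In~\cite{BKL} the polynomial gap is deduced from a Separation Theorem
(Theorem~6.1 there) about a specific family of instances, whose definition we
recall in Section~\ref{sec:matroids}. It bounds their linear broadcast rate
from below by $(16+\varepsilon)^k$ for an unspecified $\varepsilon>0$. The two
theorems above do not use it, but it too has a short proof.

\begin{theorem}\label{thm:fano}
Let $G=G_\fano\bullet G_\nonfano$ be the lexicographic product of the index
coding instances of the Fano and non-Fano matroids. For every $k\geq1$, the
$k$-th lexicographic power of $G$ has broadcast rate exactly $16^k$ and linear
broadcast rate at least $(16+\frac43)^k$.
\end{theorem}

Section~\ref{sec:defs} fixes notation and recalls the passage from index coding
to network coding. Section~\ref{sec:main} contains the whole proof of
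Theorem~\ref{thm:main}. Theorem~\ref{thm:optimal} is proved in
Section~\ref{sec:optimal} and Theorem~\ref{thm:fano} in
Section~\ref{sec:matroids}.

\section{Definitions}\label{sec:defs}

An index coding instance $G$ consists of a finite set $V=V(G)$ of messages and
a set of receivers. A receiver is a pair $(v,S)$ with $v\in V$ and
$S\subseteq V$; it wants $x_v$ and knows $x_u$ for all $u\in S$. We assume that
$v\notin S$ for at least one receiver. A \emph{code} with message length $t$
and broadcast length $\ell$, over a finite alphabet $A$ with $|A|\geq2$, is a
map $\E:(A^t)^V\to A^\ell$ such that $\E(x)$ and $(x_u)_{u\in S}$ determine
$x_v$ for every receiver $(v,S)$. Let $\beta_t(G)$ be the least possible $\ell$
when $A=\{0,1\}$. It is subadditive in $t$, and the \emph{broadcast rate} is
\[
  \beta(G)=\lim_{t\to\infty}\beta_t(G)/t=\inf_t\,\beta_t(G)/t .
\]

A code is \emph{linear} if $A$ is a finite field $\F$ and $\E$ is $\F$-linear.
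By taking differences of inputs, a linear map $\E$ is a code if and only if
\begin{equation}\label{eq:kernel}
  \text{for every receiver $(v,S)$, each $x\in\ker\E$ that vanishes on $S$
  also vanishes at $v$.}
\end{equation}
The \emph{linear broadcast rate} $\lambda(G)$ is the infimum of $\ell/t$ over
all linear codes over all finite fields. Running many copies of a code in
parallel and converting to bits shows that $\beta(G)\leq\lambda(G)$.

The standard network associated with $G$ has a source for each message, a sink
for each receiver, and a bottleneck edge. Every source has an edge to the tail
of the bottleneck, and the head of the bottleneck has an edge to every sink.
The sink $(v,S)$ demands $x_v$ and also has an edge from each source in $S$.
All edges have unit capacity: in a network code of rate $t/\ell$, messages have
$t$ symbols and each edge carries $\ell$ symbols.

Everything the sink $(v,S)$ sees is a function of $(x_u)_{u\in S}$ and the word
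on the bottleneck. That word is therefore an index code for $G$, and it is
linear if the network code is. Conversely, an index code has $\ell\geq t$, so
it becomes a network code when all other edges simply forward their data. The
non-linear and linear rates of the network are thus $1/\beta(G)$ and
$1/\lambda(G)$, and our task is to make $\lambda(G)/\beta(G)$ large.

\section{Separation between linear and non-linear rates}\label{sec:main}

We first name the property of the grid that the proof uses. For a family $\cP$
of subsets of $V$, let $L(\cP)$ be the set of integer linear combinations of
the indicator functions $\one_P$, $P\in\cP$.

\begin{definition}\label{def:split}
The family $\cP$ \emph{splits} $V$ if for every $v\in V$ there are a partition
$V\setminus\{v\}=S_v\cup T_v$ and functions $f_v,g_v\in L(\cP)$ such that
\begin{enumerate}[(i)]
\item $f_v(v)$ is odd, and $f_v$ is even on $T_v$;
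\item $g_v(v)$ is a power of two, and $g_v$ is zero on $S_v$.
\end{enumerate}
The associated instance has message set $V$ and the receivers $(v,S_v)$ and
$(v,T_v)$ for all $v\in V$.
\end{definition}

\begin{example}\label{ex:planes}
The $3m$ planes $\{u:u_i=c\}$ split the grid $V=\{1,\dots,m\}^3$. Indeed, let
$f_v$ be the sum of the indicators of the three planes through $v$. It equals
$3$ at $v$ and takes values in $\{0,1,2\}$ elsewhere. Let $g_v=f_v-1$, which
lies in $L(\cP)$ because $m$ parallel planes partition $V$. Then (i) and (ii)
hold with
\[
  S_v=\{u: f_v(u)=1\},\qquad T_v=\{u: f_v(u)\in\{0,2\}\}.
\]
\end{example}

\begin{theorem}\label{thm:split}
If a family $\cP$ of $r$ sets splits a set $V$ of size $n$, then the associated
instance $G$ satisfies $\beta(G)\leq 2r$ and $\lambda(G)\geq n/r$.
\end{theorem}

The two bounds follow from the next two claims.

\begin{claim}\label{cl:upper}
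For every $t$ we have $\beta_t(G)\leq r\,(2t+\lceil\log_2 n\rceil)$.
\end{claim}

\begin{proof}
Regard the messages as $t$-bit integers. For each $P\in\cP$, broadcast both the
bitwise \xor{} and the ordinary sum of the messages in $P$. This takes the
stated number of bits.

Write $f_v=\sum_P c_P\one_P$. Combining the \xor{}s of the sets $P$ with $c_P$
odd gives the \xor{} of all $x_u$ with $f_v(u)$ odd. By~(i), these are $x_v$
and some messages in $S_v$, so the receiver $(v,S_v)$ can decode. Likewise, the
ordinary sums determine the integer $\sum_u g_v(u)x_u$. By~(ii), it is a
nonzero multiple of $x_v$ plus a combination of messages in $T_v$, so the
receiver $(v,T_v)$ can decode.
\end{proof}

\begin{claim}\label{cl:lower}
Every linear code $\E:(\F^t)^V\to\F^\ell$ for $G$ satisfies $r\ell\geq nt$.
\end{claim}

\begin{proof}
For $f:V\to\Z$ and an input $x$, write $fx$ for the input $(f(u)x_u)_{u\in V}$.
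It suffices to show that the linear map
\[
  x\longmapsto\big(\E(\one_P\,x)\big)_{P\in\cP}
\]
from $\F^{nt}$ to $\F^{r\ell}$ is injective. Suppose that it sends $x$ to zero,
and fix $v\in V$. By linearity, both $f_vx$ and $g_vx$ lie in $\ker\E$.

If $\F$ has characteristic two, then $f_vx$ vanishes on $T_v$ and equals $x_v$
at $v$. If $\F$ has odd characteristic, then $g_vx$ vanishes on $S_v$ and
equals a nonzero multiple of $x_v$ at $v$. In either case \eqref{eq:kernel}
gives $x_v=0$. As $v$ was arbitrary, $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the instance $G$ of Example~\ref{ex:planes}, Theorem~\ref{thm:split} gives
$\beta(G)\leq 6m$ and $\lambda(G)\geq m^2/3$. Hence
$\lambda(G)/\beta(G)\geq m/18=n^{1/3}/18$.
\end{proof}

\begin{remark*}
One receiver per message suffices. Take two copies of the messages, with the
receivers $(v,S_v)$ on the first and $(v,T_v)$ on the second. Then
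Claim~\ref{cl:upper} holds with \xor{}s on the first copy and sums on the
second. Claim~\ref{cl:lower} holds because each field needs only one kind of
receiver, and the other copy can be set to zero. In Example~\ref{ex:planes} and
in the next section the relation $u\in S_v$ is symmetric, so the same bounds
hold for undirected graphs on $2n$ vertices.
\end{remark*}

\section{Separation by a factor of $n^{1-o(1)}$}\label{sec:optimal}

To prove Theorem~\ref{thm:optimal} we need a splitting family of size
$n^{o(1)}$. We use the parameters of Frankl and Wilson~\cite{FW}, and count
agreeing coordinates of strings as in~\cite{Gro}. Let $q\geq2$ be a power of
two, and set
\[
  k=q-1,\qquad d=q^2-1,\qquad V=\{1,\dots,m\}^d .
\]
A \emph{$j$-slice} is a subset of $V$ obtained by fixing the values of $j$
coordinates. Let $\cP$ be the family of all $k$-slices. The case $q=2$ is
Example~\ref{ex:planes}.

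\begin{lemma}\label{lem:slices}
The family $\cP$ splits $V$.
\end{lemma}

\begin{proof}
Fix $v\in V$, and let $a(u)$ be the number of coordinates in which $u$ agrees
with $v$. Let $S_v$ consist of those $u\neq v$ with $a(u)\equiv-1\pmod q$, and
let $T_v$ consist of the remaining $u\neq v$.

For $0\leq j\leq k$, the function $u\mapsto\binom{a(u)}{j}$ is the sum of the
indicators of the $j$-slices through $v$. Every $j$-slice is a disjoint union
of $k$-slices, so this function lies in $L(\cP)$. By Newton's forward
difference formula, a polynomial $h$ of degree at most $k$ with
$h(\Z)\subseteq\Z$ is an integer combination of the polynomials $\binom Xj$,
$0\leq j\leq k$. Hence $h\circ a\in L(\cP)$ for every such $h$. We take
$f_v=f\circ a$ and $g_v=g\circ a$, where
\[
  f(X)=\binom Xk,\qquad g(X)=\frac1N\prod_{j=1}^{k}(X+1-jq),
\]
and $N$ is the largest odd divisor of $k!$.

Over $\F_2$ we have $(1+z)^q=1+z^q$. So for integers $b\geq0$ the parity of
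$f(b)$, the coefficient of $z^{q-1}$ in $(1+z)^b$, depends only on $b$ modulo
$q$. Checking $b=0,\dots,q-1$ shows that $f(b)$ is odd exactly when
$b\equiv-1\pmod q$. Since $a(v)=q^2-1$, this proves~(i).

Next we check that $g(\Z)\subseteq\Z$. Given an integer $b$, choose an integer
$y$ with $yq\equiv b+1\pmod N$, which is possible because $N$ is odd. Then
\[
  \prod_{j=1}^k(b+1-jq)\equiv q^k\prod_{j=1}^k(y-j)\equiv 0\pmod N,
\]
because a product of $k$ consecutive integers is divisible by $k!$. Finally, if
$u\in S_v$ then $a(u)+1\in\{q,2q,\dots,kq\}$, so $g_v(u)=0$, while
$g_v(v)=q^k\,k!/N$ is a power of two. This proves~(ii).
\end{proof}

\begin{remark*}
For prime $q$, the product in the definition of $g$ is the polynomial used
in~\cite{Alon,BC}, where it serves in characteristic zero or greater than $q$.
Dividing it by $N$ is what makes it work in the small odd characteristics.
\end{remark*}

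\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Take $m=d$. Then $n=d^d$ and $r=|\cP|=\binom dk d^k\leq d^{2k}$. Since
$k\leq\sqrt d$ and $d\leq d\ln d=\ln n$,
\[
  \ln r\leq 2\sqrt d\,\ln d=2\sqrt{\ln n\,\ln d}\leq 2\sqrt{\ln n\,\ln\ln n}.
\]
Lemma~\ref{lem:slices} and Theorem~\ref{thm:split} give
$\lambda/\beta\geq n/(2r^2)$, which is at least the stated bound.
\end{proof}

\section{Matroids and lexicographic products}\label{sec:matroids}

We now prove Theorem~\ref{thm:fano}, independently of the last two sections.
The instances are those of~\cite{BKL}. For a matroid $M$, the instance $G_M$
has the elements of $M$ as messages, and a receiver $(v,S)$ whenever $v$ lies
in the span of $S$. The \emph{lexicographic product} $G\bullet H$ has message
set $V(G)\times V(H)$. For each receiver $(u,S)$ of $G$ and each receiver
$(v,T)$ of $H$, it has a receiver that wants $(u,v)$ and knows
$(S\times V(H))\cup(\{u\}\times T)$.

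The seven nonzero $0/1$ vectors of length three form the Fano matroid $\fano$
over $\F_2$, and the non-Fano matroid $\nonfano$ over $\F_3$. We name them by
their supports: $1,2,3,12,13,23,123$. In both matroids, when
$\{i,j,h\}=\{1,2,3\}$, the element $ij$ lies in the span of $\{i,j\}$ and in
the span of $\{h,123\}$. In $\fano$ the element $12$ lies in the span of
$\{13,23\}$, whereas in $\nonfano$ the set $\{12,13,23\}$ is a basis.

Let $\lambda_p(G)$ be the infimum of $\ell/t$ over linear codes for $G$ over
finite fields of characteristic $p$, so that $\lambda=\inf_p\lambda_p$. We
first find a constant gap by counting equations, and then show that it
multiplies under products.

\subsection{Linear codes in the wrong characteristic}

\begin{lemma}\label{lem:gap}
We have $\lambda_2(G_\nonfano)\geq\frac{13}3$, and
$\lambda_p(G_\fano)\geq\frac{13}3$ for every odd prime $p$.
\end{lemma}

\begin{proof}
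In either case, suppose that a linear code has $\ell<\frac{13}3t$. Its kernel
$K$ satisfies $3\dim K\geq 3(7t-\ell)>8t$. Hence there are $x^1,x^2,x^3\in K$,
not all zero, that satisfy the $8t$ scalar equations
\[
  x^i_j=0\quad(i,j\in\{1,2,3\},\ i\neq j),\qquad
  x^1_{123}=x^2_{123}=x^3_{123}.
\]
By symmetry assume $x^1\neq0$. By~\eqref{eq:kernel}, a member of $K$ that
vanishes on a set vanishes on its span. Since $\{1,2,3\}$ and $\{12,2,3\}$ are
bases, it follows that $x^1_1\neq0$ and $x^1_{12}\neq0$.

Let $\{i,j,h\}=\{1,2,3\}$. The vector $x^h$ vanishes on $\{i,j\}$ and the
vector $x^i-x^j$ vanishes on $\{h,123\}$, so $x^h_{ij}=0$ and
$x^i_{ij}=x^j_{ij}$. Therefore $y=x^1+x^2-x^3\in K$ satisfies
\[
  y_{13}=y_{23}=0,\qquad y_{12}=2x^1_{12},\qquad y_1=x^1_1\neq0 .
\]
For $\fano$ in odd characteristic, $y$ vanishes on $\{13,23\}$ but not at $12$.
For $\nonfano$ in characteristic two, $y$ vanishes on the basis $\{12,13,23\}$
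but not at $1$. Both contradict~\eqref{eq:kernel}.
\end{proof}

\subsection{Linear codes for a lexicographic product}

The next argument is close to the one that Bukh and Cox
\cite[Theorem~3]{BC} give for strong products of graphs. Here a message may be
wanted by several receivers, which calls for a generic choice of subspace.

\begin{lemma}\label{lem:product}
For all instances $G,H$ and every prime $p$ we have
$\lambda_p(G\bullet H)\geq\lambda_p(G)\,\lambda_p(H)$.
\end{lemma}

\begin{proof}
Let $\E$ be a linear code for $G\bullet H$ with lengths $t$ and $\ell$, over a
field $\F$ of characteristic $p$. Condition~\eqref{eq:kernel} says that
appending the equations $x_v=0$ does not raise the rank of a certain linear
system, so it survives field extension. We may thus assume that $|\F|$ exceeds
the number of receivers of $G$.

Write an input as $x=(x_u)_{u\in V(G)}$, with blocks $x_u$ in
$W=(\F^t)^{V(H)}$. For a receiver $e=(u,S)$ of $G$, define the subspace
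\[
  K_e=\{x_u : x\in\ker\E \text{ and } x_{u'}=0 \text{ for all } u'\in S\}
  \subseteq W .
\]
If $(v,T)$ is a receiver of $H$, then \eqref{eq:kernel} for $G\bullet H$ shows
that a member of $K_e$ that vanishes on $T$ vanishes at $v$. So the quotient
map $W\to W/K_e$ is a linear code for $H$, and $K_e$ has codimension at least
$s=\lceil\lambda_p(H)\,t\rceil$.

There is a subspace $U\subseteq W$ of dimension $s$ that meets every $K_e$ only
in zero. To find it, start from $U=0$. While $\dim U<s$, the subspaces $U+K_e$
are proper and number fewer than $|\F|$, so they do not cover $W$, and we
adjoin to $U$ a vector outside all of them.

Now restrict $\E$ to $U^{V(G)}$. If $x$ is in the kernel of this restriction
and vanishes on $S$, for a receiver $e=(u,S)$, then $x_u\in U\cap K_e=0$. The
restriction is therefore a linear code for $G$ with message length $s$, whence
$\ell\geq\lambda_p(G)\,s\geq\lambda_p(G)\,\lambda_p(H)\,t$.
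\end{proof}

\subsection{Separation for the lexicographic powers}

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
The upper bound on $\beta$ is obtained as in~\cite{BKL}. Let $M$ be $\fano$ or
$\nonfano$, and let $R\subseteq\F^7$ be the row space of its defining
$3\times7$ matrix, where $\F$ is $\F_2$ or $\F_3$ respectively. If column $v$
is a combination of the columns in $S$, then a member of $R$ that vanishes on
$S$ vanishes at $v$. So $\F^7\to\F^7/R$ is a code, and $\beta(G_M)\leq4$.

For a product $H_1\bullet H_2$, encode each block $\{u\}\times V(H_2)$ with a
code for $H_2$, and encode the resulting words with a code for $H_1$. The
receiver built from $(u,S)$ and $(v,T)$ computes the words of the blocks in
$S$, decodes the word of block $u$, and then decodes its message. Thus
$\beta_t(H_1\bullet H_2)\leq\beta_{t'}(H_1)$ with $t'=\beta_t(H_2)$. Letting
$t\to\infty$ gives $\beta(H_1\bullet H_2)\leq\beta(H_1)\beta(H_2)$, and so
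$\beta(G^{\bullet k})\leq16^k$.

For the matching lower bound, call a set $I$ of messages \emph{unaided} if
every $v\in I$ has a receiver $(v,S)$ with $S\cap I=\emptyset$. Once the
messages outside $I$ are fixed, the broadcast determines those in $I$, so every
code has $\ell\geq|I|\,t$. In $G_M$ the four elements outside a basis are
unaided. A product of unaided sets is unaided in the lexicographic product.
Hence $\beta(G^{\bullet k})=16^k$, and also $\lambda_p(G_M)\geq4$ for both
matroids and all $p$.

Finally, fix a prime $p$. By Lemma~\ref{lem:gap}, one of $\lambda_p(G_\fano)$
and $\lambda_p(G_\nonfano)$ is at least $\frac{13}3$, and the other is at least
$4$. Lemma~\ref{lem:product} now gives
\[
  \lambda_p(G^{\bullet k})\geq\Big(4\cdot\frac{13}3\Big)^k
  =\Big(16+\frac43\Big)^k .
\]
This bound does not depend on $p$, so it holds for $\lambda(G^{\bullet k})$.
\end{proof}

\end{document}
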